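\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Flat}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}

\title{The Antipode of a Graph by Adding Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The antipode in the Hopf algebra of graphs is given by a formula of
Humpert and Martin, whose terms are indexed by flats and whose
coefficients count acyclic orientations. We give a short, self-contained
proof of this formula, allowing loops and multiple edges. The sum in
question does not change when auxiliary edges are added to the graph, and
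once every two vertices are adjacent it is the geometric series for the
antipode.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{graph algebra} $\GG$, introduced by Schmitt
\cite[\S12]{Schmitt}, is the Hopf algebra in which graphs are multiplied
by disjoint union and comultiplied by splitting the vertex set in two. The
general formulas of Takeuchi \cite{Takeuchi} and Schmitt express its
antipode as a sum over set partitions, with a great deal of cancellation.
Humpert and Martin \cite[Thm.~3.1]{HM} found a cancellation-free formula in
terms of flats and acyclic orientations.

The purpose of this paper is to give a simpler proof of their formula
(Theorem~\ref{antipode}). The starting point is that the coefficient $k!$
in Schmitt's formula is the number of acyclic orientations of $K_k$. Thus
the two formulas are sums of the same kind, one taken over the flats of the
graph and the other over the flats of a complete graph containing it. We
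pass from the second to the first by erasing the extra edges one at a time.
Each erasure pairs off the terms of the sum and leaves its value unchanged.

Several proofs are already known. Humpert and Martin use induction on the
vertices, a bijection between two families of triples, and an alternating
sum over sets of sources. Benedetti and Sagan \cite[Thm.~7.1]{BS}
construct a sign-reversing involution on ordered set partitions; see also
\cite{BB,BHM} for extensions. Aguiar and Ardila \cite{AA} obtain the
formula from their antipode formula for generalized permutahedra and the
face structure of graphic zonotopes. Aguiar and Mahajan \cite{AM} note that
it follows from a change of basis and Stanley's theorem
$\chi(G;-1)=(-1)^{n(G)}a(G)$, which relates the chromatic polynomial to the
number of acyclic orientations \cite{Stanley}. Foissy \cite{Foissy}
reduces it to the same evaluation by means of a second coproduct.

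The quickest earlier route that we know also goes through Stanley's
theorem: one groups Takeuchi's terms by flats and recognizes each
coefficient as a chromatic polynomial at $-1$. However, Stanley's theorem is
itself one coefficient of the antipode formula. To prove it in the usual way,
one sets up the chromatic polynomial, establishes one recurrence for
colorings and another for acyclic orientations, and compares the two by
induction. Our argument uses just the recurrence for acyclic orientations,
which we prove in Lemma~\ref{recurrence}. It needs no colorings, no
evaluation of a polynomial at a negative integer, and no grouping of
Takeuchi's terms. Nor does it need a bijection of triples, an involution on
ordered partitions, a second basis or coproduct, or any geometry.

Both of our ingredients are classical. The recurrence appears in Stanley's
paper \cite{Stanley}, and adding edges until a graph is complete is an old
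method of computing chromatic polynomials, found in Zykov \cite{Zykov} and
Read \cite{Read}. What appears to be new is to apply this method to the
whole antipode sum at once, so that the added edges affect the coefficients
but not the basis elements.

Stanley's theorem comes out as a consequence
(Section~\ref{char-section}). For completeness, Section~\ref{tutte-section}
shows that the theorem of Humpert and Martin on Tutte characters
\cite[Thm.~4.1]{HM} follows from a standard interchange of summation.

\section{Hopf algebras}

\subsection{Basic definitions}

Let $\HH=\bigoplus_{n\geq0}\HH_n$ be a graded connected bialgebra over a
field $\Ff$ of characteristic~$0$, with product $m$, unit $u$, coproduct
$\Delta$ and counit $\epsilon$. The linear maps from $\HH$ to an
$\Ff$-algebra form a ring under \emph{convolution},
$\phi*\psi=m\circ(\phi\otimes\psi)\circ\Delta$, whose identity is
$u\epsilon$. All powers of maps below are convolution powers. The
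\emph{antipode} $S$ is the convolution inverse of the identity map $I$
of~$\HH$.

Since $I-u\epsilon$ vanishes on $\HH_0$, its $j$-th power vanishes on
$\HH_n$ for $j>n$. We may therefore invert $I=u\epsilon+(I-u\epsilon)$ by a
geometric series, which is Takeuchi's formula \cite[Lemma~14]{Takeuchi}:
\begin{equation}\label{geometric}
S=\sum_{j\geq0}(-1)^j(I-u\epsilon)^j.
\end{equation}

\subsection{Graphs and their Hopf algebra}

Graphs are finite and may have loops and multiple edges. Let $G=(V,E)$ be a
graph with $n(G)$ vertices and $c(G)$ components. We write $G|_T$ for the
subgraph induced on $T\subseteq V$, and $G_{V,F}$ for the spanning subgraph
with edge set $F\subseteq E$. The \emph{rank} of $F$ is
$\rk(F)=n(G)-c(G_{V,F})$.

The \emph{contraction} $G/F$ has one vertex for each component of $G_{V,F}$
and has edge set $E\sm F$; any loops and parallel edges that arise are
kept. In particular, $n(G/F)=n(G)-\rk(F)$. The set $F$ is a \emph{flat} if
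it contains every edge whose endpoints lie in a single component of
$G_{V,F}$, that is, if $G/F$ has no loops. We write $\Flat(G)$ for the set
of flats, and $a(G)$ for the number of orientations of $G$ with no directed
cycle. A loop is a directed cycle, so
\begin{equation}\label{nonflat}
a(G/F)=0\quad\text{unless } F\in\Flat(G).
\end{equation}

The graph algebra $\GG$ has as a basis the isomorphism classes of graphs,
graded by number of vertices. Its product is disjoint union, its unit is
the graph with no vertices, and its coproduct is
$$\Delta(G)=\sum_{T\subseteq V}G|_T\otimes G|_{V\sm T}.$$
Thus $(I-u\epsilon)^j(G)$ is the sum of $G|_{V_1}\cdots G|_{V_j}$ over all
ordered partitions of $V$ into $j$ nonempty blocks. The product does not
depend on the order of the blocks, so \eqref{geometric} becomes Schmitt's
formula \cite[eq.~(12.1)]{Schmitt}
\begin{equation}\label{schmitt}
S(G)=\sum_{\pi}(-1)^{|\pi|}\,|\pi|!\;G_\pi.
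\end{equation}
Here $\pi$ ranges over the unordered partitions of $V$, the number of blocks
is $|\pi|$, and $G_\pi$ is the spanning subgraph consisting of the edges of
$G$ that lie within blocks.

\section{A short proof of the antipode formula}

It is convenient to count acyclic orientations with a sign. For any graph
$H$, put
$$b(H)=(-1)^{n(H)}a(H).$$

\begin{lem}\label{recurrence}
For every edge $e$ of a graph $H$, we have $b(H)+b(H/e)=b(H-e)$.
\end{lem}

\begin{proof}
If $e$ is a loop, then $b(H)=0$ and $H/e=H-e$. Otherwise $e$ has distinct
endpoints $v,w$, and the claim is that $a(H)=a(H-e)+a(H/e)$. An acyclic
orientation of $H-e$ cannot have directed paths both from $v$ to $w$ and
from $w$ to $v$. If it has one of these, then exactly one direction for $e$
keeps it acyclic; if it has neither, then both do. The orientations of the
second kind are those that stay acyclic when $v$ and $w$ are identified,
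that is, the acyclic orientations of $H/e$.
\end{proof}

\begin{thm}[Humpert--Martin]\label{antipode}
For every graph $G=(V,E)$ with $n$ vertices,
$$S(G)=\sum_{F\in\Flat(G)}(-1)^{n-\rk(F)}\,a(G/F)\,G_{V,F}.$$
\end{thm}

\begin{proof}
Fix $G$. For any graph $H$ obtained from $G$ by adding edges, define
$$\Phi(H)=\sum_{F\subseteq E(H)}b(H/F)\,G_{V,F\cap E}.$$
By \eqref{nonflat}, only flats of $H$ contribute, so $\Phi(G)$ is the
right-hand side of the theorem.

Let $e$ be one of the added edges. For each $F\subseteq E(H-e)$, the terms
of $\Phi(H)$ indexed by $F$ and $F\cup\{e\}$ involve the same graph
$G_{V,F\cap E}$. By Lemma~\ref{recurrence} applied to $H/F$, their
coefficients add up to $b((H-e)/F)$. Hence $\Phi(H)=\Phi(H-e)$, and
repeating this step gives $\Phi(H)=\Phi(G)$.

Now choose $H$ so that every two distinct vertices are adjacent. Its flats
are then the sets $F=E(H_\pi)$, one for each partition $\pi$ of $V$. For
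such a flat, $G_{V,F\cap E}=G_\pi$, and $H/F$ is a loopless graph on $|\pi|$
pairwise adjacent vertices. Its acyclic orientations correspond to the
$|\pi|!$ linear orders of those vertices. Therefore, by \eqref{schmitt},
\[
\Phi(G)=\Phi(H)=\sum_\pi(-1)^{|\pi|}\,|\pi|!\;G_\pi=S(G).\qedhere
\]
\end{proof}

\begin{exa}
Let $G$ be the path with two edges $p,q$, and let $H$ be the triangle
obtained by adding an edge $e$. The terms pair off as follows.
$$
\begin{array}{c|c|rr|r}
F & G_{V,F} & b(H/F) & b(H/(F\cup\{e\})) & b(G/F)\\ \hline
\emptyset & K_1^3 & -6 & 2 & -4\\
\{p\} & K_2K_1 & 2 & 0 & 2\\
\{q\} & K_2K_1 & 2 & 0 & 2\\
\{p,q\} & G & 0 & -1 & -1
\end{array}
$$
The five nonzero entries in the two middle columns are the coefficients in
\eqref{schmitt}. Their row sums give $S(G)=-4K_1^3+4K_2K_1-G$.
\end{exa}

The proof uses $G_{V,A}$ only as a symbol depending on $A\subseteq E$. If
$G$ is the $1$-skeleton of a simplicial complex, we may replace $G_{V,A}$
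by the subcomplex of faces all of whose edges lie in $A$. The same argument
then proves the antipode formula for simplicial complexes due to Benedetti,
Hallam and Machacek \cite{BHM}.

\subsection{Inverting characters}\label{char-section}

A \emph{character} is an algebra homomorphism $\phi$ from $\GG$ to $\Ff$ or
to an extension field. The binomial series gives
\begin{equation}\label{binomial}
\phi^k(G)=\sum_{j=0}^{n(G)}\binom{k}{j}(\phi-\epsilon)^j(G)
\end{equation}
for every integer $k$, so $\phi^k(G)$ is a polynomial in $k$. Since
$\phi^{-1}=\phi\circ S$, Theorem~\ref{antipode} computes its value at
$k=-1$.

\begin{exa}
Let $\zeta(G)$ be $1$ if $G$ is edgeless and $0$ otherwise. For $k>0$, the
number $\zeta^k(G)$ counts proper $k$-colorings, so it is the chromatic
polynomial $\chi(G;k)$. Applying $\zeta$ to Theorem~\ref{antipode} leaves
only $F=\emptyset$, and yields Stanley's theorem
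$\chi(G;-1)=(-1)^{n(G)}a(G)$.
\end{exa}

\section{Powers of Tutte characters}\label{tutte-section}

Write $\rk(G)=\rk(E)$ and $\nul(A)=|A|-\rk(A)$. The \emph{Tutte polynomial}
$T_G$ and the \emph{rank-nullity character} $\rho_{x,y}$ are defined by
\begin{align*}
T_G(x,y)&=\sum_{A\subseteq E}(x-1)^{\rk(G)-\rk(A)}(y-1)^{\nul(A)},\\
\rho_{x,y}(G)&=\sum_{A\subseteq E}(x-1)^{\rk(A)}(y-1)^{\nul(A)},
\end{align*}
where $x,y$ are indeterminates. Humpert and Martin prove the next result by
checking the hypotheses of the recipe theorem for Tutte invariants. The
direct calculation below is not new: it is the one by which Fortuin and
Kasteleyn \cite{FK} relate the Potts and random-cluster models.

\begin{thm}[Humpert--Martin]\label{tutte}
For every graph $G$ and every integer $k$,
$$\rho_{x,y}^k(G)=k^{c(G)}(x-1)^{\rk(G)}\,
T_G\left(\frac{k+x-1}{x-1},\,y\right).$$
\end{thm}

\begin{proof}
By \eqref{binomial}, both sides are polynomials in $k$, so we may assume
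$k>0$. Rank and nullity are additive over disjoint unions. Hence
$\rho_{x,y}^k(G)$ is the sum of $(x-1)^{\rk(A)}(y-1)^{\nul(A)}$ over all
pairs $(f,A)$ in which $A\subseteq E$ and $f:V\to\{1,\dots,k\}$ is constant
on each component of $G_{V,A}$. Each $A$ occurs in $k^{n(G)-\rk(A)}$ pairs,
and $n(G)=c(G)+\rk(G)$, so
$$\rho_{x,y}^k(G)=k^{c(G)}(x-1)^{\rk(G)}\sum_{A\subseteq E}
\left(\frac{k}{x-1}\right)^{\rk(G)-\rk(A)}(y-1)^{\nul(A)}.$$
The last sum is $T_G(1+k/(x-1),\,y)$.
\end{proof}

\end{document}
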